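\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vS}{\vec{\Psi}}
\newcommand{\n}{\vec{n}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\z}{\bar{z}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\vg}{d\mathrm{vol}_g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
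\begin{document}

\title{Branched Willmore Spheres in the $3$-Sphere\\ which are not Conformally Minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $m\geq 4$ we construct \emph{true} branched Willmore spheres in $S^3$ with exactly $m$ branch points which are not conformally minimal, and whose energy is not a multiple of $4\pi$. Bryant's classification holds with at most three branch points, so this is optimal. We compute the polar part of Bryant's quartic form at an arbitrary branch point and deduce a necessary and sufficient condition for conformal minimality. We also show that, under the residue conditions of Michelat and Rivi\`ere, the classification holds up to seven branch points and fails for eight. The examples contradict two holomorphy statements in the literature. They do not affect the classification of limits and bubbles of smooth Willmore immersions.
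\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Willmore functional, branch points and residues}

This article determines when Bryant's classification of Willmore spheres survives the presence of branch points. Let $\vP$ be a conformal immersion of a Riemann surface into $\R^3$. We write $g=e^{2\lambda}|dz|^2$ for its metric, $\n$ for its unit normal, $A$ for its second fundamental form, $H=\frac12\mathrm{tr}_gA$, $K_g$ for its Gauss curvature, and $h_0=2\,\vP_{zz}\cdot\n$ for its Weingarten tensor. Set
\[
W(\vP)=\int H^2\,\vg,\qquad \W(\vP)=\int (H^2-K_g)\,\vg .
\]
The density of $\W$ is conformally invariant, so we pass freely from $S^3$ to $\R^3$. The immersion is Willmore if $\Delta_gH+2H(H^2-K_g)=0$. By Rivi\`ere \cite{Riv1}, this holds if and only if the $1$-form $\Im(\vec\Gamma\,dz)$ is closed, where
\begin{equation}\label{Gamma}
\vec\Gamma=H_z\,\n-H\,\n_z-H^2\,\vP_z=H_z\,\n+e^{-2\lambda}Hh_0\,\vP_{\z}.
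\end{equation}

\begin{defi}
A \emph{branched Willmore sphere} is a continuous map $\vP:S^2\to\R^3$ which is a smooth conformal Willmore immersion outside a finite set, and has finite area and $\int|A|^2\vg<\infty$. A \emph{branch point} is a point near which $\vP$ is not a smooth immersion. The \emph{first residue} at $p$ is
\[
\vec\gamma_0(p)=\frac1{4\pi}\Im\oint\vec\Gamma\,dz,
\]
the integral being taken over a small circle around $p$. The sphere is \emph{true} if all its first residues vanish.
\end{defi}

True branched spheres are the objects produced by min-max procedures such as the sphere eversion \cite{Riv2}. We write $f=O_*(|z|^a)$ if $|\nabla^jf|\le C_{j,\varepsilon}|z|^{a-j-\varepsilon}$ for all $j\ge0$ and $\varepsilon>0$. The local structure at a branch point is the following (see also \cite[Section 2]{LN}).

\begin{theorem*}[Kuwert--Sch\"atzle \cite{KS1,KS2}, Bernard--Rivi\`ere \cite{BR}]
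At a branch point $z=0$ the normal $\n$ is continuous. There are an integer $\theta_0\geq1$, the multiplicity, and a continuous function $u=O_*(1)$ such that
\begin{equation}\label{known}
\lambda=(\theta_0-1)\log|z|+u,\qquad H=O_*(|z|^{1-\theta_0}),\qquad h_0=O_*(|z|^{\theta_0-1}).
\end{equation}
If $\theta_0=1$ and $\vec\gamma_0=0$, then $\vP$ is a smooth immersion near $0$.
\end{theorem*}

The \emph{second residue} $r\in\{0,\dots,\theta_0-1\}$ is the order of the pole of $H$, logarithmic terms being disregarded.

\subsection{Bryant's quartic form and the classification problem}

We call $\vP$ \emph{conformally minimal} if a M\"obius transformation maps it to a complete, possibly branched, minimal surface of finite total curvature in $\R^3$. In this case
\begin{equation}\label{quantized}
W(\vP)\in4\pi\N\qquad\text{and}\qquad\W(\vP)\in4\pi\N,
\end{equation}
since $\W/4\pi$ is the degree of the Gauss map of the minimal surface, and $W-\W\in 4\pi\Z$ by the Gauss--Bonnet formula. Conformal minimality is detected by the quartic form
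\begin{equation}\label{defQ}
\Q_{\vP}=\Big(H_{zz}h_0-H_z\big(\partial_zh_0-2\lambda_zh_0\big)+\tfrac14H^2h_0^2\Big)dz^4 .
\end{equation}

\begin{theorem*}[Bryant \cite{Bry}, Lamm--Nguyen \cite{LN}]
The form $\Q_{\vP}$ is holomorphic away from the branch points. It vanishes identically if and only if $\vP$ is conformally minimal.
\end{theorem*}

In particular smooth Willmore spheres are conformally minimal. In the branched case the previous results are as follows.

Lamm and Nguyen \cite{LN} proved that the poles of $\Q_{\vP}$ have order at most two. This gives conformal minimality when there are at most three branch points, of any multiplicities (see \cite[Section 4.2]{MR}). Chen and Li \cite{CL} obtained spheres of non-quantized energy by minimizing $W$ among surfaces through prescribed points. Such a constraint creates Dirac masses in the equation, so their construction does not provide true spheres (see \cite[Section 2]{Mar}).

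Michelat and Rivi\`ere \cite{MR} classified the \emph{variational} spheres, that is, the weak limits and bubbles of smooth Willmore immersions. Another proof is given in \cite[Lemma 3.1]{BLM}. The proof in \cite{MR} goes through Theorem 4.11 of that paper, which asserts that $\Q_{\vP}$ is holomorphic as soon as
\begin{equation}\label{R}
\vec\gamma_0(p)=0\ \text{ whenever }\theta_0(p)\le3,\qquad r(p)\le\theta_0(p)-2\ \text{ whenever }\theta_0(p)\ge2.
\end{equation}
Finally, Martino \cite{Mar} stated that $\Q_{\vP}$ is holomorphic, with no bound on $r$, whenever the Willmore equation holds weakly across the branch points.

These works point to the statement that every true branched Willmore sphere is conformally minimal. Our main result is that this fails for every number of branch points not covered by the theorem of Lamm and Nguyen.

\begin{main}\label{A}
Let $m\geq4$ and $N=m-2$. For every sufficiently large multiple $k$ of $N$, there exists a \emph{true} branched Willmore sphere $\vP_k:S^2\to\R^3$ with exactly $m$ branch points, of multiplicities $2k-1,\,2k+1,\,3,\dots,3$, such that
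\[
W(\vP_k)=4\pi(2k+N+1)+\frac{N\pi}{k^2}+o(k^{-2}),\qquad \W(\vP_k)=4\pi+\frac{N\pi}{k^2}+o(k^{-2})
\]
as $k\to\infty$. In particular, $\vP_k$ is not conformally minimal, $\Q_{\vP_k}$ is not holomorphic, and $W(\vP_k)\notin4\pi\N$.
\end{main}

The next theorem says exactly which branched spheres are conformally minimal. It makes no assumption on the residues.

\begin{main}\label{B}
Let $\vP$ be a branched Willmore sphere and $p$ a branch point of multiplicity $\theta_0$. There are a complex coordinate centred at $p$ and numbers $a_1,a_2,c_1,c_2\in\C$ such that
\begin{align}
z^{\theta_0-1}H_z&=\frac{c_1}{z}+c_2+O_*(|z|),\label{expH}\\
h_0&=z^{\theta_0-1}(a_1+a_2z)+\frac{\z^{\theta_0}}{\theta_0}\Big(\frac{c_1}{z}+c_2\Big)+O_*(|z|^{\theta_0+1}),\label{exph}\\
\Q_{\vP}&=-\Big(\frac{\theta_0\,a_1c_1}{z^2}+\frac{(\theta_0+1)a_2c_1+(\theta_0-1)a_1c_2}{z}+O(1)\Big)dz^4.\label{expQ}
\end{align}
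Set $d(p)=2$ if $a_1c_1\neq0$. Otherwise set $d(p)=1$ if $a_2c_1\ne0$ or $(\theta_0-1)a_1c_2\neq0$, and $d(p)=0$ if not. Then
\[
\vP\text{ is conformally minimal}\iff\sum_pd(p)\le7\iff d\equiv0 .
\]
\end{main}

For $\theta_0\geq2$, the inequality $r\le\theta_0-2$ means that $c_1=0$. Hence \eqref{R} gives $d\le1$, and implies conformal minimality when there are at most seven branch points. This special case is Step 3 of the proof of \cite[Theorem 4.11]{MR}. The number seven cannot be improved.

\begin{main}\label{C}
There are branched Willmore spheres $\vP$ with exactly eight branch points, all with $\theta_0=5$ and $r=3$, such that $W(\vP)-68\pi=\W(\vP)$ is positive and arbitrarily small. They satisfy \eqref{R}, they are not conformally minimal, and $\Q_{\vP}$ has eight simple poles.
\end{main}

\subsection{Consequences and remaining questions}

\begin{rem}
Theorem \ref{C} is a counterexample to \cite[Theorem 4.11]{MR}, as stated in the arXiv version. The cancellation $\langle\vec A_1,\vec C_1\rangle=0$ claimed in its proof is our $a_1c_2=0$, and it fails at all eight points.

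Theorem \ref{A} contradicts \cite[Theorem 1.1 and Corollary 1.2]{Mar} when the weak equation is understood as the vanishing of the first residues. This is the reading which allows arbitrary second residues, as in that paper. If derivatives of Dirac masses are excluded as well, our examples fall outside its hypotheses.

We do not claim that our examples are variational, and the classification of variational spheres is not in question.
\end{rem}

\begin{rem}
Both families in Montiel's classification in $S^4$ \cite{Mon}, and in its branched version \cite[Section 5]{MR}, have energy in $4\pi\N$. Viewed in $S^3\subset S^4$, the spheres of Theorem \ref{A} belong to neither family.
\end{rem}

\begin{rem}
Two questions remain open. The spheres of Theorem \ref{A} are not claimed to satisfy \eqref{R}, and those of Theorem \ref{C} are not claimed to be true. We do not know whether a sphere with both properties is conformally minimal. We also do not decide whether min-max widths are multiples of $4\pi$. Theorem \ref{A} only shows that this cannot be deduced from the fact that the limiting spheres are true.
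\end{rem}

\section{Outline of the proofs of the main results}

\textbf{A.} The proof occupies Section \ref{secA}. We start from Weierstrass data whose Gauss map has degree one and which have double poles at the $N$-th roots of unity. They do not close up to a minimal surface with planar ends, because such an end is a critical point of the Gauss map. However, if the multiplicities at $0$ and $\infty$ are of order $k$, then at scale $1/k$ around each pole the data converge to the differential of the planar map $e^w(1-4/w)$. The periods are therefore of relative size $1/k$, and a small mean curvature can close them. We write the equations for a critical point of $W$ under the period constraints as a first order system. We solve it by a contraction argument, and adjust four real parameters with the Poincar\'e--Miranda theorem.

\noindent\textbf{B.} This follows from two integrations of the operator $\db$, carried out in Section \ref{secB}.

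\noindent\textbf{C.} In Section \ref{secC} we perturb a tetrahedrally symmetric cover of the round sphere by moving four of its eight branch values. Prescribing points is the idea of Chen and Li. Here the symmetry forces the bound on the second residue.

\section{Quartic form and first residue at a branch point}\label{secB}

\subsection{Polar part of the quartic form}

We use the following standard fact. If $f$ has polynomial growth at $0$ and $\db f=O_*(|z|^{l-1})$ for an integer $l\ge 1$, then $f$ is the sum of a meromorphic function and of a term $O_*(|z|^{l})$. Indeed, the Cauchy transform of $z^{1-l}\db f$ is H\"older continuous of every exponent less than $1$, and the derivatives of the remainder are controlled by interior estimates on dyadic annuli.

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{known} we have $\Delta u=-e^{2\lambda}K_g=O_*(1)$. Hence $u=\Re\ell+O_*(|z|^2)$, with $\ell$ holomorphic and affine. Passing to the coordinate $\tilde z$ defined by $\tilde z^{\theta_0-1}d\tilde z=z^{\theta_0-1}e^{\ell}dz$, we may assume that $u=O_*(|z|^2)$.

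Let $X=z^{\theta_0-1}H_z=O_*(|z|^{-1})$ and $Y=z^{1-\theta_0}h_0=O_*(1)$. The Willmore equation reads $H_{z\z}=-\frac12e^{-2\lambda}|h_0|^2H$. It gives $\db X=O_*(1)$, so that
\[
X=X_0+O_*(|z|),\qquad X_0=\frac{c_1}z+c_2.
\]
The Codazzi equation $\db h_0=e^{2\lambda}H_z$ then gives $\db Y=(\z/z)^{\theta_0-1}X_0+O_*(|z|)$, so that
\[
Y=a_1+a_2z+Y_0+O_*(|z|^2),\qquad Y_0=\frac{\z^{\theta_0}}{\theta_0}z^{1-\theta_0}X_0 .
\]
This proves \eqref{expH} and \eqref{exph}. Since $2\lambda_z=(\theta_0-1)/z+O_*(|z|)$ and $Hh_0=O_*(1)$, the coefficient of $dz^4$ in \eqref{defQ} is
\[
\Big(\partial X_0-\frac{\theta_0-1}{z}X_0\Big)(a_1+a_2z+Y_0)-X_0\,(a_2+\partial Y_0)+O_*(1).
\]
The terms containing $Y_0$ cancel. As $\Q_{\vP}$ is holomorphic for $z\ne0$, we obtain \eqref{expQ}.

If $a_1c_1=0$, at most one of the products $a_2c_1$ and $a_1c_2$ is non-zero. Thus $d(p)$ is exactly the order of the pole of $\Q_{\vP}$ at $p$. A non-zero meromorphic quartic form on $S^2$ has at least eight poles counted with multiplicity, and the equivalences follow.
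\end{proof}

\subsection{Conformal invariance of the first residue}

\begin{lemma}\label{residue}
Let $\vP$ be a Willmore disk with a branch point at $0$, of finite area and finite total curvature.
\begin{enumerate}
\item If $\vec\gamma_0=0$, the same holds for the image of $\vP$ under any M\"obius transformation which is finite at $\vP(0)$.
\item If $\theta_0=1$, then $\vec\gamma_0$ is parallel to $\n(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\vec X$ be a smooth vector field near $\vP(0)$, let $\zeta$ be a cut-off function equal to $1$ near $0$, and let $\vec V=\zeta\,\vec X\circ\vP$. The first variation of the density of $\W$ along $\vec V$ is bounded by $C|A|(|\nabla^2\vec V|+|A||\nabla\vec V|)\vg$, so it is integrable. Denote its integral by $\mathscr R(\vec X)$. By the Willmore equation, $\mathscr R(\vec X)$ does not depend on $\zeta$.

If $\vec X(\vP(0))=0$, we can choose $\zeta$ supported in $\{|z|<\varepsilon\}$ with $|\nabla\vec V|\le C$ and $|\nabla^2\vec V|\le C(\varepsilon^{-\theta_0}+|A|)$. The disk has area $O(\varepsilon^{2\theta_0})$, so $|\mathscr R(\vec X)|\le C\|A\|_{L^2(\{|z|<\varepsilon\})}$. Hence $\mathscr R(\vec X)=0$.

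If $\vec X$ is constant, $\mathscr R(\vec X)$ is a fixed non-zero multiple of $\vec\gamma_0\cdot\vec X$, because $\Im(\vec\Gamma dz)$ is the Noether current of translations \cite[Section 3]{MR}. Thus $\vec\gamma_0=0$ if and only if $\mathscr R\equiv0$, and this condition is M\"obius invariant.

(2) By \eqref{Gamma}, \eqref{known} and \eqref{expH}, we have $\vec\Gamma=c_1\n(0)/z+o(1/|z|)$.
\end{proof}

\section{True Willmore spheres with non-zero quartic form}\label{secA}

\subsection{A first order system for the Willmore equation}

For $x,y\in\C^2$ we write
\[
\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2,\qquad[x,y]=x_1y_2-x_2y_1,\qquad jx=(-\bar x_2,\bar x_1),
\]
so that $[x,jy]=\langle x,y\rangle$ and $[jx,y]=-\langle y,x\rangle$. We also write
\[
B(x,y)=\Big(\tfrac12(x_1y_1-x_2y_2),\ \tfrac i2(x_1y_1+x_2y_2),\ \tfrac12(x_1y_2+x_2y_1)\Big)\in\C^3.
\]
Part (1) of the next lemma is the spinor representation of surfaces (see \cite{Tai}). The second spinor $\chi$ is a Lagrange multiplier, as in Ogilvie and Schmidt \cite{OS}, and $q$ plays the role of the multiplier of the conformal constraint in \cite{BPP}. We give a direct proof.

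\begin{lemma}\label{dirac}
Let $\Omega\subset\C$ be a domain, and let $U:\Omega\to\R$, $s:\Omega\to\C^2\setminus\{0\}$ and $\chi:\Omega\to\C^2$ be smooth solutions of
\begin{equation}\label{system}
\db s=-Ujs,\qquad\db\chi=-Uj\chi,\qquad2U=\Re\langle\chi,s\rangle .
\end{equation}
\begin{enumerate}
\item The form $2\Re(B(s,s)dz)$ is closed. Its local primitives $\vS$ are conformal immersions with
\[
g=|s|^4|dz|^2,\qquad H=\frac{2U}{|s|^2},\qquad |A|^2\vg=8\Big(U^2+\frac{|[s,\partial s]|^2}{|s|^4}\Big)|dz|^2.
\]
\item The function $q=[\partial s,\chi]-[s,\partial\chi]$ is holomorphic.
\item If $q=0$, the form $\Im(\vec\Gamma dz)$ of $\vS$ is exact on $\Omega$. In particular $\vS$ is Willmore.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho=|s|^2=e^\lambda$ and $\mu=[s,\partial s]/\rho$. In the orthogonal basis $(s,js)$ we have
\[
\partial s=\lambda_zs+\mu\,js,\qquad\partial(js)=Us,\qquad\db(js)=\lambda_{\z}\,js-\bar\mu s .
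\]
The vector $B(s,s)$ is isotropic, with $2|B(s,s)|^2=\rho^2$ and $B(js,js)=-\overline{B(s,s)}$. The vector $\n=-2B(s,js)/\rho$ is real, unitary and orthogonal to it. As $\db B(s,s)=U\rho\,\n$ is real, the form is closed. Differentiating $\vS_z=B(s,s)$ and $\n$, we obtain
\begin{equation}\label{structure}
\vS_{z\z}=U\rho\,\n,\qquad\vS_{zz}=2\lambda_z\vS_z-\mu\rho\,\n,\qquad\n_z=-\frac{2U}\rho\vS_z+\frac{2\mu}\rho\vS_{\z}.
\end{equation}
This gives the stated formulas.

(2) Let $T=[s,j\chi]-[js,\chi]$, so that $T=4U$. We have $\partial T=[\partial s,j\chi]-[js,\partial\chi]$ and $\db\partial s=-U_zjs-U^2s$, and likewise for $\chi$. Therefore $\db q=U_zT-UT_z=0$.

(3) Write $\chi=as+b\,js$, so that $\Re a=H$. The equation for $\chi$ and the condition $q=0$ read
\begin{equation}\label{ab}
a_{\z}=b\bar\mu+U\bar b,\qquad(\rho b)_{\z}=U\rho\,(a-\bar a),\qquad\rho\,(b/\rho)_z=-2a\mu .
\end{equation}
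Let $\vec V=a\,\n+\frac{2b}\rho\vS_{\z}$, which is single-valued on $\Omega$. By \eqref{structure} and the last two identities in \eqref{ab},
\[
\vec V_z=(a_z+2Ub)\,\n-aH\vS_z-\frac{2a\mu}\rho\vS_{\z},\qquad
\vec V_{\z}=(a_{\z}-2b\bar\mu)\,\n-\bar aH\vS_{\z}+\frac{2a\bar\mu}\rho\vS_z .
\]
Using the first identity in \eqref{ab}, we find
\[
2i\,(\Im\vec V)_z=\vec V_z-\overline{\vec V_{\z}}=2H_z\,\n-\frac{4H\mu}\rho\vS_{\z}=2\vec\Gamma .
\]
Hence $\Im(\vec\Gamma dz)=\frac12\,d\Im\vec V$.
\end{proof}

\subsection{The ansatz}

Fix $N\geq2$, let $k$ be a large multiple of $N$, and set $\delta=1/(2k)$, $\omega=e^{2\pi i/N}$ and $D=\mathrm{diag}(1,\omega)$. We use four real parameters in the box
\[
\mathscr B=\Big\{|t-2|\le\delta^{3/4},\quad-2\le m_1\le-\tfrac12,\quad|m_2|\le\delta^{3/4},\quad\tfrac\pi6\le\vartheta\le\tfrac\pi3\Big\}.
\]
Constants depend only on $N$, and all limits as $k\to\infty$ are uniform on $\mathscr B$. Integrals are taken over $\C$ for the Lebesgue measure. Set
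\[
\beta=1+\delta t,\qquad P(z)=z^{k-1}\,\frac{z^N-\beta^N}{z^N-1},\qquad\Theta=\frac{\bar P}P,
\]
\[
\psi_*=(\cos\vartheta,\,z\sin\vartheta),\qquad\varphi_*=(-\sin\vartheta,\,z\cos\vartheta),\qquad\tau=\psi_*(1),\qquad\nu=\varphi_*(1)=j\tau .
\]
We write $x=x^\tau\tau+x^\nu\nu$ for $x\in\C^2$. Let $M$ be the real, symmetric, trace-free matrix defined by $M\tau=m_1\tau+m_2\nu$ and $M\nu=m_2\tau-m_1\nu$. Then
\begin{equation}\label{bracket}
[x,My]=m_2(x^\tau y^\tau-x^\nu y^\nu)-m_1(x^\tau y^\nu+x^\nu y^\tau).
\end{equation}

Near $z=1$ we use the coordinate $w$ given by $z=1+\delta w$. Fix a smooth radial function $\zeta_\infty(w)$, equal to $1$ for $|w|\le\frac12$ and supported in $\{|w|\le1\}$. For $l\in\Z/N\Z$ let
\[
\zeta(z)=\zeta_\infty(w),\qquad\zeta_l(z)=\zeta(\omega^{-l}z),\qquad M_l=D^lMD^{-l}.
\]
The unknowns are two maps $\psi,\eta:\C\to\C^2$ with the symmetries
\begin{equation}\label{sym}
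\psi(\omega z)=D\psi(z),\qquad\eta(\omega z)=\omega^{-2}D\eta(z),\qquad\psi(\z)=\overline{\psi(z)},\qquad\eta(\z)=\overline{\eta(z)}.
\end{equation}
We associate to them
\[
U=\tfrac12\Im\big(\Theta\langle\eta,\psi\rangle\big),\qquad S[\psi]=\sum_l(\db\zeta_l)P^2M_l\psi,\qquad F=iU\Theta\,j\psi,\qquad G=-iU\bar\Theta\,j\eta-S[\psi].
\]
Our goal is to solve
\begin{equation}\label{reduced}
\db\psi=F,\qquad\db\eta=G.
\end{equation}
Since $P(\omega z)=\omega^{-1}P(z)$ and $j(Dx)=\bar\omega D\,jx$, the symmetries \eqref{sym} give
\begin{equation}\label{sym2}
U(\omega z)=U(z)=-U(\z),\qquad F(\omega z)=\omega DF(z),\qquad G(\omega z)=\omega^{-1}DG(z),
\end{equation}
and $F$ and $G$ commute with complex conjugation.

We now describe the model at scale $\delta$. For bounded $w$ we have
\begin{equation}\label{Plocal}
P^2=e^w(1-t/w)^2\,(1+O(\delta)).
\end{equation}
The limit $R(w)=e^w(1-2/w)^2$ has principal part $4/w^2$ at $0$, with no residue. Set
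\[
\Theta_\infty=\frac{\bar R}{|R|},\qquad h_\infty=\frac4{w^2}-\zeta_\infty R,\qquad U_\infty=\tfrac12\Im(\Theta_\infty h_\infty)=2\Im\frac{\Theta_\infty}{w^2}.
\]
The function $h_\infty$ is the decaying solution of $\db h_\infty=-R\,\db\zeta_\infty$, and $h_\infty(2)=1$. Lemma \ref{integral} in the appendix gives $\int U_\infty^2=\pi$. Under $w\mapsto\bar w$, the function $U_\infty$ is odd and $\Re(\Theta_\infty h_\infty)$ is even. Hence
\begin{equation}\label{I}
\int U_\infty\Theta_\infty h_\infty=2\pi i .
\end{equation}

\subsection{Solution modulo a finite dimensional obstruction}

Let $\jp z=(1+|z|^2)^{1/2}$, and let $d(z,y)=|z-y|/(\jp z\jp y)$ be the chordal distance. Define
\[
\K(z,y)=\frac1{\pi(z-y)}\Big(\frac{1+z\bar y}{1+|y|^2}\Big)^2,\qquad\K f(z)=\int\K(z,y)f(y),\qquad\K'f(z)=-\int\K(y,z)f(y).
\]
Then $|\K(z,y)|\le\jp z\jp y^{-3}d(z,y)^{-1}$ and $\int f_1\,\K f_2=-\int f_2\,\K'f_1$. Differentiating the kernels gives
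\begin{equation}\label{dbarK}
\db\K f=f,\qquad\db\K'f=f-\frac2{\pi\jp z^6}\int(1+\z y)f(y).
\end{equation}
We use the weights $\varrho_l=1+\delta^{-1}d(\cdot,\omega^l)$ and $\varrho=\min_l\varrho_l$, which are at most $2/\delta$. Rescaling by $\delta$ around each root of unity shows that
\begin{equation}\label{weights}
\int\frac{\varrho(y)^{-3/2}}{d(z,y)\jp y^4}\le C\delta,\qquad\int\frac{\varrho(y)^{-3}}{d(z,y)\jp y^4}\le\frac{C\delta}{\varrho(z)},\qquad\int_{|y-\omega^l|\le\delta}\frac1{d(z,y)}\le\frac{C\delta}{\varrho_l(z)}.
\end{equation}

\begin{lemma}\label{h}
The function $h=-\K'(P^2\db\zeta)$ satisfies $|h|\le C\jp z^{-3}\varrho_0^{-3/2}$, and $h(1+\delta w)\to h_\infty(w)$ locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{Plocal}, $P^2\db\zeta=\delta^{-1}\big(R\,\db\zeta_\infty+O(\delta^{3/4})\big)$, with support in $\{|w|\le1\}$. By \eqref{weights}, the error term contributes at most $C\delta^{3/4}\jp z^{-3}\varrho_0^{-1}\le C\delta^{1/4}\jp z^{-3}\varrho_0^{-3/2}$.

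The main term has zero integral, as $R$ has no residue. For $|y-1|\le\delta$ and $|z-1|\ge2\delta$ we have $|\partial_y\K(y,z)|\le C\jp z^{-3}d(z,1)^{-2}$, and $\K(y,z)$ is holomorphic in $y$. So the main term contributes at most $C\jp z^{-3}\varrho_0^{-2}$.

Finally, $-\K(y,z)=(1+O(\delta))/(\pi(z-y))$ when $z$ and $y$ are at distance $O(\delta)$ from $1$. This gives the limit.
\end{proof}

\begin{lemma}\label{fixed}
For $k$ large there are continuous maps $\psi,\eta$, which satisfy \eqref{sym} and depend continuously on the parameters in $\mathscr B$, such that $\psi=\psi_*+\K F$ and $\eta=\K'G$. Moreover
\begin{equation}\label{bounds}
|\psi-\psi_*|\le C\delta\jp z,\qquad|\eta|\le C\jp z^{-3}\varrho^{-3/2},\qquad|U|\le C\jp z^{-2}\varrho^{-3/2}.
\end{equation}
On bounded sets of the $w$-plane we have
\begin{equation}\label{local}
\psi=\tau+O(\delta),\qquad\eta=h\,M\tau+O(\delta),
\end{equation}
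and $U-m_1U_\infty\to0$ for $w\neq0,2$.
\end{lemma}

\begin{proof}
Consider the real Banach space of continuous pairs $(\psi,\eta)$ satisfying \eqref{sym}, with the norm $\delta^{-3/4}\|\psi\|_1+\|\eta\|_2$, where
\[
\|\psi\|_1=\sup\jp z^{-1}|\psi|,\qquad\|\eta\|_2=\sup\jp z^3\varrho^{3/2}|\eta| .
\]
We have $\K(\omega z,\omega y)=\omega^{-1}\K(z,y)$ and $\K(\z,\bar y)=\overline{\K(z,y)}$. With \eqref{sym2}, this shows that the map $\mathscr F(\psi,\eta)=(\psi_*+\K F,\K'G)$ preserves the symmetries. When $\|\psi\|_1$ and $\|\eta\|_2$ are bounded, the three estimates \eqref{weights} give respectively
\begin{equation}\label{three}
\|\K F\|_1\le C\delta,\qquad|\K'(U\bar\Theta j\eta)|\le\frac{C\delta}{\jp z^3\varrho},\qquad|\K'S[\psi]|\le\frac{C\|\psi\|_1}{\jp z^3\varrho}.
\end{equation}
The first two expressions are cubic in $(\psi,\eta)$. Their differences at two points therefore obey the same bounds, multiplied by $\|\psi-\psi'\|_1+\|\eta-\eta'\|_2$. The third expression is linear in $\psi$.

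Let $\eta_*=-\K'S[\psi_*]$. The term $l=0$ of this sum is $hM\tau+O(\delta\jp z^{-3}\varrho_0^{-1})$, and the other terms are its images under the rotation. They are $O(\delta)$ for bounded $w$. By Lemma \ref{h}, $\|\eta_*\|_2\le C$.

Since $\varrho^{-1}\le C\delta^{-1/2}\varrho^{-3/2}$, the estimates \eqref{three} show that $\mathscr F$ is $C\delta^{1/4}$-Lipschitz on the unit ball centred at $(\psi_*,\eta_*)$. They also show that it moves the centre by at most $C\delta^{1/4}$. So $\mathscr F$ has a unique fixed point in this ball. Applying \eqref{three} once more gives $\|\psi-\psi_*\|_1\le C\delta$ and $|\eta-\eta_*|\le C\delta\jp z^{-3}\varrho^{-1}$. This proves \eqref{bounds} and \eqref{local}, and the limit of $U$ follows from Lemma \ref{h}.

For fixed $k$, the bounded function $\Theta$ depends continuously on $t$ in $L^3$ of the spherical measure, and $d(z,\cdot)^{-1}$ is bounded in $L^{3/2}$. By H\"older's inequality, $\mathscr F(\psi,\eta)$ is continuous in the parameters. Hence so is the fixed point.
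\end{proof}

\subsection{Choice of the parameters}

For a function $f$ defined near $z=1$, set
\[
\Lambda f=-\frac1{\pi\delta}\int(\db\zeta)P^2f .
\]
Then $|\Lambda f|\le C\sup_{|w|\le1}|f|$. If $f$ is holomorphic, $\Lambda f$ is the residue of $P^2f\,dw$ at $w=0$. By \eqref{Plocal},
\begin{equation}\label{Lambda}
\Lambda1=t(t-2)+O(\delta),\qquad\Lambda w=4+o(1).
\end{equation}
For the solution of Lemma \ref{fixed}, define
\[
E_1=\Lambda\big((\psi^\tau)^2-(\psi^\nu)^2\big),\qquad E_2=\Lambda(\psi^\tau\psi^\nu),\qquad E_3=[\psi,\eta](\beta),\qquad E_4=\int[\varphi_*,G].
\]
These are continuous functions on $\mathscr B$, and they are real by \eqref{sym}.

\begin{lemma}\label{zero}
For $k$ large, $E_1,\dots,E_4$ have a common zero in $\mathscr B$. At such a point $m_1=-1+o(1)$, and
\begin{equation}\label{energy}
\int U^2=N\pi\delta^2(1+o(1)).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Expansion of $E_1$ and $E_3$.} By \eqref{local}, \eqref{Lambda} and Lemma \ref{h},
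\begin{equation}\label{E13}
E_1=t(t-2)+O(\delta),\qquad E_3=m_2(1+o(1))+O(\delta).
\end{equation}

\textbf{Step 2. Expansion of $E_2$.} We have
\[
\Lambda(\psi-\psi_*)=\Lambda\K F=-\frac1{\pi\delta}\int hF,\qquad|hF|\le C\jp z^{-4}\varrho^{-3/2}\varrho_0^{-3/2}.
\]
The region $\{|w|\ge L\}$ contributes at most $C\delta^2(L^{-1}+\delta)$ to $\int|hF|$. On $\{|w|\le L\}$ we have $F-im_1U_\infty\Theta_\infty\nu\to0$ boundedly and almost everywhere. By \eqref{I},
\begin{equation}\label{LK}
\Lambda(\psi-\psi_*)=2m_1\delta\,\nu+o(\delta).
\end{equation}
Next,
\[
\psi_*^\tau=1+\delta w\sin^2\vartheta,\qquad\psi_*^\nu=\varphi_*^\tau=\delta w\sin\vartheta\cos\vartheta,\qquad\varphi_*^\nu=1+\delta w\cos^2\vartheta .
\]
On the support of $\zeta$ we have $\psi^\tau\psi^\nu=\psi^\nu+O(\delta^2)$. So \eqref{Lambda} and \eqref{LK} give
\begin{equation}\label{E2}
E_2=2\delta\big(\sin2\vartheta+m_1+o(1)\big).
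\end{equation}

\textbf{Step 3. Expansion of $E_4$.} By symmetry,
\[
E_4=-i\int U\bar\Theta\langle\varphi_*,\eta\rangle+N\pi\delta\,\Lambda[\varphi_*,M\psi].
\]
The first integrand is invariant under $z\mapsto\omega z$ and bounded by $C\jp z^{-4}\varrho^{-3}$. It tends to $0$ for bounded $w$, because $\langle\nu,\tau\rangle=0$ and $m_2\to0$. So the first integral is $o(\delta^2)$.

On the support of $\zeta$, formula \eqref{bracket} gives $[\varphi_*,M\psi]=-m_1\varphi_*^\nu\psi^\tau+O(\delta^{7/4})$. Moreover
\[
\varphi_*^\nu\psi^\tau=(\psi^\tau)^2-(\psi^\nu)^2+(\varphi_*^\nu-\psi^\tau)+O(\delta^2),\qquad\varphi_*^\nu-\psi^\tau=\delta w\cos2\vartheta-(\psi-\psi_*)^\tau .
\]
By \eqref{Lambda} and \eqref{LK}, we conclude that
\begin{equation}\label{E4}
E_1+\frac{E_4}{N\pi\delta m_1}=-4\delta\big(\cos2\vartheta+o(1)\big).
\end{equation}

\textbf{Step 4. Conclusion.} Consider the functions $E_1$, $E_2$, $E_3$ and the left-hand side of \eqref{E4}. By \eqref{E13}, \eqref{E2} and \eqref{E4}, each has opposite signs on one pair of opposite faces of $\mathscr B$, namely those in the directions $t$, $m_1$, $m_2$ and $\vartheta$ respectively. The Poincar\'e--Miranda theorem provides a common zero. There $\vartheta\to\pi/4$ by \eqref{E4}, and then $m_1\to-1$ by \eqref{E2}. Finally, \eqref{energy} follows from \eqref{bounds}, the invariance of $U$, dominated convergence and $\int U_\infty^2=\pi$.
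\end{proof}

\subsection{Proof of Theorem \ref{A}}

We fix the parameters given by Lemma \ref{zero}.

\textbf{Step 1. The system \eqref{reduced} holds.} By \eqref{dbarK} we have $\db\psi=F$. By \eqref{sym2} we have $\int G_1=\int zG_2=0$, so that
\[
\db\eta=G-\frac2{\pi\jp z^6}(g_1\z,\,g_2),\qquad g_1=\int zG_1\in\R,\qquad g_2=\int G_2\in\R .
\]
The equation $E_4=0$ reads $g_1\cos\vartheta+g_2\sin\vartheta=0$. Hence $(g_1,g_2)=c\,(-\sin\vartheta,\cos\vartheta)$ for some $c\in\R$, and
\[
\db[\psi,\eta]=-2iU\Re\big(\Theta\langle\eta,\psi\rangle\big)-[\psi,S[\psi]]-\frac{2c}{\pi\jp z^6}\big(\psi_1\cos\vartheta+\z\psi_2\sin\vartheta\big).
\]
We integrate over $\C$ and take real parts. The left-hand side gives $0$, since $[\psi,\eta]=O(|z|^{-2})$. The first term on the right is purely imaginary. By \eqref{bracket}, the second gives $N\pi\delta(m_2E_1-2m_1E_2)=0$. Therefore
\[
c\,\Big(\int\frac{\cos^2\vartheta+|z|^2\sin^2\vartheta}{\jp z^6}+O(\delta)\Big)=0,
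\]
and $c=0$.

The right-hand sides of \eqref{reduced} are locally bounded, so $\psi,\eta\in W^{1,p}_{\mathrm{loc}}(\C)$ for all $p<\infty$. By \eqref{bounds}, the maps $z\psi(1/z)$ and $z^{-3}\eta(1/z)$ and their $\db$-derivatives are bounded near $0$, so they are also of class $W^{1,p}$ there. By a bootstrap argument, $\psi$ and $\eta$ are smooth on
\[
\Omega=\C\setminus\{0,\ \omega^l,\ \omega^l\beta:l\in\Z/N\Z\}.
\]
By \eqref{bounds}, $|\psi|\ge\frac14\jp z$.

\textbf{Step 2. The Willmore equation.} Let $\kappa=e^{i\pi/4}$, and define on $\Omega$
\[
s=\kappa P\psi,\qquad\chi=\frac\eta{\kappa P}-i\sum_l\zeta_lM_ls .
\]
The matrices $-iM_l$ belong to $\mathfrak{su}(2)$. So they commute with $j$, and they do not contribute to $\Re\langle\chi,s\rangle$. It follows from \eqref{reduced} that $(U,s,\chi)$ solves \eqref{system}: the term $S[\psi]$ cancels the derivatives of the cut-off functions.

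We claim that $q=0$. For a constant trace-free matrix $M'$ we have $[\partial s,M's]=[s,M'\partial s]$. Hence, near each puncture of $\Omega$ and near $\infty$,
\[
q=2\frac{P'}P[\psi,\eta]+[\partial\psi,\eta]-[\psi,\partial\eta].
\]
By Step 1, $q$ is integrable near each of these points. So the holomorphic form $q\,dz^2$ has at most simple poles on $S^2$.

Since $E_3=0$ and $[\psi,\eta]$ is H\"older continuous, $q$ is square integrable near $\beta$, so it has no pole there. By \eqref{sym}, the form $q\,dz^2$ is invariant under $z\mapsto\omega z$. Thus $z^2q$ is a rational function of $z^N$ which vanishes at $0$ and at $\infty$, and whose only possible pole is a simple pole at $z^N=1$. Such a function is zero, which proves the claim.

\textbf{Step 3. The periods vanish.} We have $B(s,s)=iP^2B(\psi,\psi)$, which is continuous at the zeros of $P$. So $2\Re(B(s,s)dz)$ has no period around them. By Stokes' theorem, its period around $z=1$ is a multiple of $\Re\Lambda B(\psi,\psi)$. The numbers $\Lambda(\psi_a\psi_b)$ are real, so
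\[
\Re\Lambda B(\psi,\psi)=\Big(\tfrac12\Lambda(\psi_1^2-\psi_2^2),\ 0,\ \Lambda(\psi_1\psi_2)\Big).
\]
The equations $E_1=E_2=0$ say that the symmetric matrix $(\Lambda(\psi_a\psi_b))_{a,b}$ is a multiple of the identity. So this period is zero, and by symmetry the same holds at each $\omega^l$.

We obtain a map $\vS:\C\setminus\{\omega^l\}_l\to\R^3$ with $\vS_z=B(s,s)$ and $\vS(0)=0$. By Lemma \ref{dirac} it is a conformal Willmore immersion on $\Omega$. By \eqref{sym},
\begin{equation}\label{equiv}
\vS(\omega z)=\mathscr R_1\vS(z),\qquad\vS(\z)=\mathscr R_2\vS(z),
\end{equation}
where $\mathscr R_1$ is a rotation of order $N$ about the third axis and $\mathscr R_2$ is the half-turn about the second axis.

\textbf{Step 4. Compactification and energy.} The total curvature of $\vS$ is finite by Lemma \ref{dirac} and Step 1, since $|[s,\partial s]|/|s|^2=|[\psi,\partial\psi]|/|\psi|^2$. At each puncture, $\vS_z$ is a power of the local coordinate times a H\"older continuous, non-zero, isotropic vector. Reading off the powers, we find that $\vS$ has:
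\begin{itemize}
\item a branch point of multiplicity $2k-1$ at $0$, and one of multiplicity $3$ at each $\omega^l\beta$;
\item an end of multiplicity $2k+1$ at $\infty$, and one of multiplicity $1$ at each $\omega^l$.
\end{itemize}
Let $\vP_k$ be the composition of $\vS$ with an inversion centred outside its image. Inversions preserve the finiteness of the total curvature, and turn an end into a point of the same multiplicity \cite[Section 2]{LN}. So $\vP_k$ is a branched Willmore sphere. The Gauss--Bonnet formula gives
\begin{align*}
\int K_{\vS}\,d\mathrm{vol}&=2\pi\big(2+(2k-2)+2N-(2k+2)-2N\big)=-4\pi,\\
\int K_{\vP_k}\,d\mathrm{vol}&=2\pi\big(2+(2k-2)+2N+2k\big)=4\pi(2k+N).
\end{align*}
By Lemma \ref{dirac} and \eqref{energy}, $W(\vS)=4\int U^2=N\pi k^{-2}(1+o(1))$. The announced expansions follow from
\[
\W(\vP_k)=\W(\vS)=4\pi+W(\vS),\qquad W(\vP_k)=\W(\vP_k)+4\pi(2k+N).
\]

\textbf{Step 5. The sphere is true.} By Lemma \ref{dirac}(3), the first residues of $\vS$ at $0$ and at the points $\omega^l\beta$ vanish. Near the ends we consider $\vS/|\vS|^2$, which also satisfies \eqref{equiv}.

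At $\infty$ its first residue is fixed by $\mathscr R_1$ and by $\mathscr R_2$, so it is zero. At $z=1$ its first residue is fixed by $\mathscr R_2$, so it is parallel to the second axis. This axis contains the image of the real line, hence it is tangent to the surface. But the residue is normal by Lemma \ref{residue}(2), so it is zero. By symmetry, the same holds at each $\omega^l$.

By Lemma \ref{residue}(1), $\vP_k$ is true. The points $\omega^l$ have multiplicity $1$ and zero residue, so $\vP_k$ is a smooth immersion near them. It therefore has exactly $N+2$ branch points. For $k$ large it violates \eqref{quantized}, so it is not conformally minimal. Hence $\Q_{\vP_k}\neq0$, and this form must have poles. \qed

\section{A Willmore sphere with eight simple poles}\label{secC}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathfrak T\subset SO(3)$ be the rotation group of a regular tetrahedron. The vertices of the associated cube form two orbits $V_+$ and $V_-$, and their stabilizers have order $3$. Lemma \ref{map} provides a $\mathfrak T$-equivariant holomorphic map $f:S^2\to S^2\subset\R^3$ of degree $17$. Its only critical points are the eight vertices. Each has local degree $5$ and is mapped to its antipode.

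\textbf{Step 1. The linearized operator.} Let $g_0=f^*g_{S^2}$ on $S^2\setminus(V_+\cup V_-)$, and let $\Delta$ be its Laplacian. Let $\rho$ be a smooth, positive, invariant function which equals the $g_0$-distance to the vertex near each vertex. The metric $\hat g=\rho^{-2}g_0$ has asymptotically cylindrical ends, with coordinates $x=-\log\rho$ and $\phi\in\R/10\pi\Z$. Let $\mathcal H^j$ be the Sobolev space of order $j$ of $\mathfrak T$-invariant functions for $\hat g$, and let
\[
L=\rho^3\Delta(\Delta+2)\rho:\mathcal H^6\to\mathcal H^2 .
\]
This operator is elliptic and formally self-adjoint for $\hat g$. On each end it converges exponentially to the operator which multiplies $e^{i\xi x+il\phi/5}$ by
\[
\big|(1+i\xi)^2-l^2/25\big|^2 .
\]
For real $\xi$, this vanishes only if $\xi=0$ and $l=\pm5$. Invariant functions only contain the modes $l\in3\Z$. So the limit operators are invertible on invariant functions, and $L$ is Fredholm \cite{LM}. Its index is $0$ by self-adjointness.

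Let $Lv=0$ and $u=\rho v$. Compactly supported functions are dense in $\mathcal H^6$, so Bochner's formula gives
\[
0=\int\big((\Delta u)^2-2|\nabla u|^2\big)d\mathrm{vol}_{g_0}=2\int\big|\nabla^2u-\tfrac12(\Delta u)g_0\big|^2d\mathrm{vol}_{g_0}.
\]
Hence $u=a+\vec b\cdot f$ for some constants $a$ and $\vec b$. But $u$ tends to $0$ at the eight vertices, whose images are not coplanar, so $u=0$. Thus $L$ is invertible. By continuity, so is $\rho^{-\varepsilon}L\rho^\varepsilon$ for some small $\varepsilon>0$, which we fix.

\textbf{Step 2. The nonlinear equation.} Let $\mathcal E(u)=\Delta_gH+2H(H^2-K_g)$ be the Willmore operator of the radial graph $e^uf$. It vanishes on constants, and its linearization at $0$ is $\pm\frac12\Delta(\Delta+2)$. It is $e^{-3u}$ times a sum of contractions
\[
a(\nabla u)*\nabla^{j_1}u*\dots*\nabla^{j_l}u,\qquad l\geq0,\quad j_i\ge2,\quad\sum_i(j_i-1)\le3,
\]
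with smooth coefficients $a$, the derivatives being taken for $g_0$. Let $u_0$ be a smooth invariant function, equal to $1$ near $V_+$ and to $0$ near $V_-$. Since $\mathcal H^2$ is an algebra, the map
\[
\R\times\mathcal H^6\to\mathcal H^2,\qquad(\sigma,v)\mapsto\rho^{3-\varepsilon}\,\mathcal E(\sigma u_0+\rho^{1+\varepsilon}v)
\]
is smooth. Its derivative in $v$ at the origin is $\pm\frac12\rho^{-\varepsilon}L\rho^\varepsilon$. By the implicit function theorem, for small $\sigma$ there is a solution $u_\sigma=\sigma u_0+\rho^{1+\varepsilon}v_\sigma$ of $\mathcal E(u_\sigma)=0$, with $\|v_\sigma\|_{\mathcal H^6}\le C|\sigma|$.

\textbf{Step 3. Conclusion.} By elliptic regularity, $\vP=e^{u_\sigma}f$ is a smooth Willmore immersion outside the vertices. We have
\[
|\nabla u_\sigma|\le C|\sigma|\rho^\varepsilon,\qquad|\nabla^2u_\sigma|\le C|\sigma|\rho^{\varepsilon-1}.
\]
So $\vP$ has finite area and finite total curvature, its multiplicity at each vertex is $5$, and $\W(\vP)\le C\sigma^2$. Its metric is uniformly equivalent to $g_0$, so it can be conformally reparametrized by $S^2$. The Gauss--Bonnet formula gives $W(\vP)=68\pi+\W(\vP)$.

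If $\W(\vP)=0$, the image of $\vP$ lies in a $\mathfrak T$-invariant round sphere, which must be centred at the origin. This is impossible for $\sigma\ne0$, since $|\vP|=e^\sigma$ on $V_+$ and $|\vP|=1$ on $V_-$. So $0<\W(\vP)<4\pi$ for small $\sigma\neq0$, and $\vP$ is not conformally minimal by \eqref{quantized}.

Near a vertex, choose a conformal coordinate in which the stabilizer acts by $z\mapsto e^{2\pi i/3}z$. The function $H$ is invariant, and hence so is $zH_z=c_1z^{-4}+o(|z|^{-4})$. This forces $c_1=0$, so $d\le1$ at the eight points. By Theorem \ref{B} we must have $d=1$ at all of them. This means that $a_1c_2\neq0$, and in particular $r=3=\theta_0-2$.
\end{proof}

\section{Appendix}

\subsection{An integral}

\begin{lemma}\label{integral}
We have $\int_\C U_\infty^2=\pi$.
\end{lemma}

\begin{proof}
Let $f_1=e^w(1-4/w)$, so that $f_1'=R$, and let $f_2=1/(w^4R)=e^{-w}w^{-2}(w-2)^{-2}$. Since $\Theta_\infty^2=\bar R/R$, we have
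\[
U_\infty^2=2|w|^{-4}-2\Re\db(\bar f_1f_2).
\]
We integrate outside the disks of radius $\varepsilon$ centred at $0$ and $2$. The first term gives $2\pi\varepsilon^{-2}+o(1)$. For the second we use Stokes' theorem, noting that $\bar f_1f_2=O(|w|^{-4})$ at infinity.

At $0$ we have $f_1=-4/w-3-w+O(|w|^2)$, and $f_2-1/(4w^2)$ is holomorphic. So this circle contributes $\pi\varepsilon^{-2}+o(1)$ to $\int\db(\bar f_1f_2)$.

At $2$ we have $f_1=-e^2+O(|w-2|^3)$, and $f_2$ has residue $-e^{-2}/2$. So this circle contributes $-\pi/2+o(1)$.

The total is $2\pi\varepsilon^{-2}-2(\pi\varepsilon^{-2}-\pi/2)+o(1)=\pi+o(1)$.
\end{proof}

\subsection{An equivariant rational map}

We use the description of equivariant rational maps by invariant forms, as in Doyle and McMullen \cite{DM}.

\begin{lemma}\label{map}
There is a $\mathfrak T$-equivariant rational map of degree $17$ whose only critical points are the eight vertices of the cube. Each vertex has local degree $5$ and is mapped to its antipode.
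\end{lemma}

\begin{proof}
Klein's forms
\[
V=xy(x^4-y^4),\qquad F=x^8+14x^4y^4+y^8,\qquad E=x^{12}-33x^8y^4-33x^4y^8+y^{12}
\]
are invariant under the binary tetrahedral group. They have simple and pairwise distinct zeros, and those of $F$ are the vertices of the cube. The polynomial map
\[
(x,y)\mapsto16E\cdot(V_y,-V_x)-5F^2\cdot(x,y)
\]
commutes with the group. It induces the equivariant rational map $f(z)=zp(z^4)/\tilde p(z^4)$, where
\[
p(Z)=11Z^4-748Z^3+1122Z^2+2516Z-85,\qquad\tilde p(Z)=Z^4p(1/Z).
\]
Expanding, we find
\[
f'(z)\,\tilde p(z^4)^2=-935\,(z^8+14z^4+1)^4.
\]
A common zero of the numerator and the denominator of $f$ would therefore be a zero of $F$. But at such a point the polynomial map equals $16E\cdot(V_y,-V_x)\neq0$. So $f$ has degree $17$, and the eight vertices account for all of its $32$ critical points.

At a vertex we have $xV_x+yV_y=6V\neq0$, so the vertex is not fixed by $f$. Its image is fixed by its stabilizer, and is therefore its antipode.
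\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} Y. Bernard, P. Laurain, N. Marque. \emph{Energy estimates for the tracefree curvature of Willmore surfaces and applications}. arXiv:2009.10180.

\bibitem{BR} Y. Bernard, T. Rivi\`ere. \emph{Singularity removability at branch points for Willmore surfaces}. Pacific J. Math. 265 (2013).

\bibitem{BPP} C. Bohle, G. P. Peters, U. Pinkall. \emph{Constrained Willmore surfaces}. Calc. Var. Partial Differential Equations 32 (2008).

\bibitem{Bry} R. Bryant. \emph{A duality theorem for Willmore surfaces}. J. Differential Geom. 20 (1984).

\bibitem{CL} J. Chen, Y. Li. \emph{Bubble tree of branched conformal mappings and applications to the Willmore functional}. Amer. J. Math. 136 (2014).

\bibitem{DM} P. Doyle, C. McMullen. \emph{Solving the quintic by iteration}. Acta Math. 163 (1989).

\bibitem{KS1} E. Kuwert, R. Sch\"atzle. \emph{Removability of point singularities of Willmore surfaces}. Ann. of Math. 160 (2004).

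\bibitem{KS2} E. Kuwert, R. Sch\"atzle. \emph{Branch points of Willmore surfaces}. Duke Math. J. 138 (2007).

\bibitem{LN} T. Lamm, H. T. Nguyen. \emph{Branched Willmore spheres}. J. Reine Angew. Math. 701 (2015); arXiv:1112.2877.

\bibitem{LM} R. Lockhart, R. McOwen. \emph{Elliptic differential operators on noncompact manifolds}. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985).

\bibitem{Mar} D. Martino. \emph{Classification of branched Willmore spheres}. arXiv:2306.07965.

\bibitem{MR} A. Michelat, T. Rivi\`ere. \emph{The classification of branched Willmore spheres in the $3$-sphere and the $4$-sphere}. arXiv:1706.01405.

\bibitem{Mon} S. Montiel. \emph{Willmore two-spheres in the four-sphere}. Trans. Amer. Math. Soc. 352 (2000).

\bibitem{OS} R. Ogilvie, M. U. Schmidt. \emph{Quaternionic analysis of conformal maps and the Willmore functional}. arXiv:2506.17723.

\bibitem{Riv1} T. Rivi\`ere. \emph{Analysis aspects of Willmore surfaces}. Invent. Math. 174 (2008).

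\bibitem{Riv2} T. Rivi\`ere. \emph{Willmore minmax surfaces and the cost of the sphere eversion}. J. Eur. Math. Soc. 23 (2021).

\bibitem{Tai} I. A. Taimanov. \emph{Surfaces via spinors and soliton equations}. arXiv:2207.07856.

\end{thebibliography}

\end{document}
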